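\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\qW}{q\text{-}\mathbb{W}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Frob}{\mathrm{Frob}}
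\newcommand{\Hab}{\mathrm{Hab}}
\newcommand{\CycSyn}{\mathrm{CycSyn}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{\textbf{\large THE CYCLOSYNTOMIC REGULATOR\\ AS A LOGARITHMIC DERIVATIVE}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\vspace{-4em}

\begin{abstract}
We give a short proof of the theorem of Bouis--Gazda which expresses the cyclosyntomic regulator of $1-\zeta$ as a $q$-polylogarithm, including the construction of this regulator. Our starting point is that the extension defining the regulator splits canonically over $\Q$. This replaces norm maps, homotopies and power series by a logarithmic derivative and a finite geometric sum. For fields of odd discriminant, it also reveals a correction which is needed at the prime $2$.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

In an unramified $p$-adic ring, the syntomic first Chern class of a unit $u$ is $\frac1p\log(u^p/\varphi_p(u))$, where $\varphi_p$ is the Frobenius \cite{Kat91,Gro90}. When $u=1-\zeta$ for a root of unity $\zeta\neq1$ of order prime to $p$, this is, up to sign, the value at $\zeta$ of Coleman's first $p$-adic polylogarithm \cite{Col82}. Bouis and Gazda \cite{BG26} found a global $q$-deformation of this picture, based on the Habiro ring of Garoufalidis--Scholze--Wheeler--Zagier \cite{GSWZ24}. Their main theorem \cite[Theorem~4.25]{BG26} identifies the deformed Chern class of $1-\zeta$ with a value of
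$$\Li_1^{(d)}(T)_q=\sum_{k\ge1,\ d\nmid k}\frac{T^k}{[k]_q}.$$
The purpose of this article is to reprove this theorem, and to rebuild the Chern class that it computes, by elementary means.

Let $K$ be a number field of discriminant $\Delta$, let $R:=\mathcal O_K[\Delta^{-1}]$, and let $d\ge2$ be an integer. The truncated Habiro ring $\cH_{R,m}$ has a quotient $\cC_{R,m}:=\cH_{R,m}/(q^m-1)$, which is a subring of $K[q]/(q^m-1)$. Killing $[m]_q$ and inverting the $[k]_q$ for $d\nmid k$ gives a second ring $\cC^{(d)}_{R,m}$. Once the twists are trivialised, the complex of Bouis--Gazda reads as follows.

\begin{definition}[Cyclosyntomic cohomology; see Definition~\ref{def:complex}]
The \emph{cyclosyntomic complex} $R\Gamma_{\CycSyn}(R,\Z(1)^{(d)})$ is the limit over $m$ of the \emph{truncated complexes}
$$\Big[\cC_{R,m}\xrightarrow{\ \partial\ }\cC^{(d)}_{R,m}\Big],\qquad \partial x:=(q-1)\big(x(q)-x(q^d)\big).$$
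\end{definition}

A unit $u\in R^\times$ has a Teichm\"uller representative in $\cC_{R,m}$, equal to $u^{m/e}$ at the primitive $e^{th}$ roots of unity. To a lift $y\in\cH_{R,m}/(q^m-1)^2$ of this element we attach the logarithmic derivative
$$\ell(y):=\frac1m\cdot\frac qy\,\frac{dy}{dq}\in K[q]/(q^m-1).$$
It has denominators, but $\partial\ell(y)$ does not, and $\partial\ell(y)$ is the Chern class.

\begin{theoremintro}[First Chern class; see Definition~\ref{def:chern} and Proposition~\ref{prop:comparison}]\label{thm:A}
There is an explicit map
$$c_1^{\CycSyn}:R^\times[-1]\longrightarrow R\Gamma_{\CycSyn}(R,\Z(1)^{(d)})$$
in $\mathcal D(\Z)$ such that, for every unit $u$ and every lift $y$ as above, the image of $c_1^{\CycSyn}(u)$ in the $m$-truncated complex is represented by $\partial\ell(y)$. The element $\partial\ell(y)$ is equal to the cocycle
$$s_d(y)=\frac1d\log\Big(\frac{\tilde\Pi_d(y)}{\Frob_d^{\Hab}(y)}\Big)$$
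of \cite[Construction~4.12]{BG26}. If $\Delta$ is even, then $c_1^{\CycSyn}$ is the map of \cite[Definition~4.17]{BG26}.
\end{theoremintro}

For $u=1-\zeta$, one can take for $y$ a $q$-Pochhammer symbol. Computing $\ell(y)$ then comes down to the identity $\frac1m\sum_{j=0}^{m-1}j\omega^j=\frac1{\omega-1}$ for $\omega^m=1\neq\omega$. Up to a constant, the result at a primitive $e^{th}$ root of unity is
$$-\frac1{1-\zeta}\sum_{0<k<e}\frac{\zeta^{k/e}}{q^k-1}.$$
The operator $\partial$ deletes the terms with $d\mid k$ and turns $q^k-1$ into $[k]_q$. This proves the main theorem.

\begin{theoremintro}[First $q$-polylogarithm; see Theorem~\ref{thm:main}]\label{thm:B}
Let $\zeta\in R\setminus\{\pm1\}$ be a root of unity whose order is invertible in $R$. Then
$$c_1^{\CycSyn}(1-\zeta)=-\Li_1^{(d)}([\zeta])_q\quad\text{in }\mathrm H^1_{\CycSyn}(R,\Z(1)^{(d)}).$$
Without the hypothesis on the order, and as soon as $[\zeta]$ is defined, this equality holds in every truncated complex.
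\end{theoremintro}

The hypothesis on the order is automatic unless $\Delta$ is odd and $\zeta$ has even order. It is taken for granted in \cite[Notation~4.20 and proof of Theorem~4.25]{BG26}, where the two sides are compared in each truncated complex. Theorem~\ref{thm:B} therefore contains everything established there, and also justifies the passage to the limit.

The precautions taken for odd $\Delta$ cannot be avoided (Section~\ref{sec:two}). In that case the maps used in \cite{BG26} to pass to the limit do not exist at even levels. If one discards these levels, the resulting class can miss the polylogarithm by an element of order two which vanishes in every truncation. Our class has the same truncations and removes this error. Finally, for the excluded roots of unity, there is an example where no homomorphism on $R^\times$ satisfies the formula in the limit.

We end this introduction with the relation to earlier work. The only proof of the main theorem that we know of is the original one. It goes through a $q$-Dwork lemma, norm maps on $q$-Witt vectors, partial lifts of these norms to Habiro rings, two systems of homotopies, and an identity of power series which has to be descended before it can be evaluated at $[\zeta]$. We use none of these results, and take only definitions from \cite{BG26}. Our one external input is Wagner's description of Habiro rings (Theorem~\ref{thm:wagner}), on which these definitions already rest. The comparison with prismatic cohomology discussed in \cite{BG26} plays no role in the main theorem, and we do not revisit it.

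Several ideas below are borrowed. The Pochhammer lift of $1-\zeta$ is that of \cite[Lemma~4.23]{BG26}; such symbols appear earlier as lifts of norms in \cite{Sul20}. The Frobenius congruence used in Proposition~\ref{prop:compatible} is the one behind the norms of Sulyma \cite[Construction~3.3]{Sul23} and Mao \cite[Construction~2.18]{Mao24}. The link between square-zero extensions of units and $d\log$ is explained in \cite[Remark~2.8]{Mao24}. The untwisting of Lemma~\ref{lem:untwist} is implicit in \cite{GSWZ24,Wag25}; see also \cite[Remark~2.26]{BG26}.

\subsection*{Notation.}

The symbols $K$, $\Delta$, $R$ and $d$ keep their meaning throughout. We write $[m]_q:=(q^m-1)/(q-1)$, and $\Phi_e$ for the $e^{th}$ cyclotomic polynomial in $q$. We factor
$$[m]_q=P_mQ_m,\qquad P_m:=\prod_{d\mid e\mid m}\Phi_e.$$
For a prime $p\nmid\Delta$, we set $R_p:=R\otimes\Z_p$ and $K_p:=K\otimes\Q_p$. Their Frobenius automorphism $\varphi_p$ acts on polynomials through the coefficients, and fixes $q$.

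We also fix a positive multiple $N$ of $\Delta$. All limits run over the integers $m\ge1$ prime to $N$, ordered by divisibility. Statements at a finite level $m$ hold for all $m\ge1$ unless we say otherwise.

\section{Integrality in Habiro rings}

In this section, we view the quotients of the Habiro ring as subrings of quotients of $K[q]$, and we give a criterion to recognise their elements (Lemma~\ref{lem:untwist}).

\subsection{Review of Habiro rings}

\begin{definition}[Truncated Habiro ring, \cite{GSWZ24,Wag25}]
The ring $\cH_{R,m}$ consists of the families $(h_e)\in\prod_{e\mid m}R[q]^\wedge_{\Phi_e}$ such that $h_e=\varphi_p(h_{pe})$ in $R[q]^\wedge_{(p,\Phi_e)}$ whenever $p\nmid\Delta$ is prime and $pe\mid m$.
\end{definition}

\begin{theorem}[{Wagner, \cite[2.7, Theorem~2.9 and Remark~2.10]{Wag25}}]\label{thm:wagner}
Let $e\mid m\mid m'$ and $k$ be positive integers.
\begin{enumerate}
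\item The ring $\cH_{R,m}/(q^m-1)^k$ is \'etale over $\Z[q]/(q^m-1)^k$.
\item The projections induce $\cH_{R,m}/\Phi_e^k\cong R[q]/\Phi_e^k$ and $\cH_{R,m'}/(q^m-1)^k\cong\cH_{R,m}/(q^m-1)^k$.
\item The ring $\cH_{R,m}/(q^m-1)$ is the ring $\qW_m(R)$ of $q$-Witt vectors of \cite{Wag24}, the projections corresponding to the ghost and Frobenius maps. In particular, for $u\in R$, it contains the Teichm\"uller representative $\Pi_m(u)$, whose image in $R[q]/\Phi_e$ is $u^{m/e}$.
\end{enumerate}
\end{theorem}

\begin{notation}
Let $f=\prod_e\Phi_e^{k_e}$ be a finite product of cyclotomic polynomials. We set $\cH(f):=\cH_{R,m}/f$, for any $m$ such that $f$ divides a power of $q^m-1$, and $\cC_{R,m}:=\cH(q^m-1)$. By Theorem~\ref{thm:wagner} and the Chinese remainder theorem, $\cH(f)$ is a torsionfree $\Z[\Delta^{-1}]$-algebra, independent of $m$, and
$$\cH(f)\subseteq\cH(f)\otimes\Q=\prod_eK[q]/\Phi_e^{k_e}=K[q]/f.$$
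We write $x_e$ for the $e^{th}$ \emph{coordinate} of $x\in K[q]/f$, and we call \emph{constants} the images of the elements of $K$. The surjections $\cH(fg)\to\cH(f)$ and $K[q]/fg\to K[q]/f$ are called \emph{restrictions}, and are often left implicit. As the first has kernel $f\cH(fg)$, we have for every $z\in K[q]/g$ that
\begin{equation}\label{eq:divide}
fz\in\cH(fg)\iff z\in\cH(g).
\end{equation}
\end{notation}

\subsection{A local criterion}

For a prime $p\nmid\Delta$, let $\tau_p$ be the $\Z_p[q]$-algebra automorphism of $K_p[q]/f$ which acts by $\varphi_p^{v_p(e)}$ on the $e^{th}$ coordinate.

\begin{lemma}[Untwisting]\label{lem:untwist}
The map $\tau_p$ identifies $\cH(f)\otimes\Z_p$ with $R_p[q]/f$. In particular, an element $x\in K[q]/f$ lies in $\cH(f)$ if and only if $\tau_p(x)\in R_p[q]/f$ for every prime $p\nmid\Delta$.
\end{lemma}

\begin{proof}
Write $m=p^rn$ with $p\nmid n$, and let $h\in\cH_{R,m}$. The $\Phi_e$ for $e\mid n$ are pairwise coprime modulo $p$, so $(h_e)_{e\mid n}$ defines an element of $R[q]^\wedge_{(p,q^n-1)}$, and hence of its quotient $R_p[q]/f$. This element is $\tau_p(h)$, because $h_e=\varphi_p^i(h_{p^ie})$ for $0\le i\le r$. Thus $\tau_p$ maps $\cH(f)\otimes\Z_p$ injectively to $R_p[q]/f$. By Theorem~\ref{thm:wagner}\,(2) and the same coprimality, this map is surjective modulo $(p,q^n-1)$. It is then surjective by Nakayama's lemma.
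\end{proof}

\begin{corollary}\label{cor:integral}
Let $m,k\ge1$ be integers.
\begin{enumerate}
\item For every $c\in R$, the constant $mc$ lies in $\cC_{R,m}$.
\item If $d\mid m$, the substitution $x(q)\mapsto x(q^d)$ maps $\cH((q^{m/d}-1)^k)$ to $\cH(P_m^k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Lemma~\ref{lem:untwist}, with $m=p^rn$ as before. For (1), any constant $c\in K$ satisfies
\begin{equation}\label{eq:constant}
\tau_p(c)=\varphi_p^r(c)+\sum_{0\le i<r}p^{i-r}\,\varphi_p^i\big(c-\varphi_p(c)\big)\,[p^{r-i}]_{q^{p^in}}\quad\text{in }K_p[q]/(q^m-1).
\end{equation}
Indeed, modulo $\Phi_e$ the last factor is $p^{r-i}$ if $i\ge v_p(e)$ and zero otherwise, so the sum telescopes. For (2), the $e^{th}$ coordinate of $x(q^d)$ is $x_{e/d}(q^d)$, so that $\tau_p(x(q^d))=\varphi_p^{v_p(d)}(\tau_px)(q^d)$.
\end{proof}

\section{The cyclotomic logarithm}

In this section, we attach to a unit $u\in R^\times$ a coset $\lambda_m(u)$ of $\cC_{R,m}$ in $K[q]/(q^m-1)$, and we prove that these cosets are compatible as $m$ varies (Proposition~\ref{prop:compatible}).

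\subsection{The logarithmic derivative of a lift}

\begin{construction}[Rational splitting]\label{cons:ell}
A \emph{lift of $u\in R^\times$ at level $m$} is an element $y\in\cH((q^m-1)^2)$ which restricts to $\Pi_m(u)$. Lifts exist, and they are units. Over $K$ there is also the obvious lift
$$\langle u\rangle_m:=(u^{m/e})_{e\mid m}\in\prod_{e\mid m}K[q]/\Phi_e^2=K[q]/(q^m-1)^2.$$
We define $\ell(y)\in K[q]/(q^m-1)$ by comparing the two:
\begin{equation}\label{eq:ell}
y=\langle u\rangle_m\big(1+(q^m-1)\,\ell(y)\big).
\end{equation}
\end{construction}

\begin{lemma}\label{lem:ell}
The map $\ell$ turns products into sums, and it sends the lifts of $u$ at level $m$ bijectively onto a coset of $\cC_{R,m}$. Moreover, $\ell(y)=\frac1m\cdot\frac qy\frac{dy}{dq}$.
\end{lemma}

\begin{proof}
Additivity is clear. The lifts of $u$ are the elements $y(1+(q^m-1)x)$ for $x\in\cC_{R,m}$, and $\ell$ sends such an element to $\ell(y)+x$. For the last claim, apply $q\frac d{dq}$ to \eqref{eq:ell}. This derivation kills $\langle u\rangle_m$, and it sends $q^m-1$ to $mq^m\equiv m$.
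\end{proof}

\begin{definition}\label{def:lambda}
Let $u\in R^\times$. If $\Delta$ is odd, let $w(u)\in R/2R$ be defined by
$$\varphi_2(u)/u^2\equiv1+2w(u)\pmod{4R_2}.$$
If $\Delta$ is even, then $R/2R=0$ and $w(u):=0$. Given a representative $w\in R$ of $w(u)$ and a lift $y$ of $u$ at level $m$, we set
$$\lambda_m(u):=\ell(y)+\frac{mw}2+\cC_{R,m}\subseteq K[q]/(q^m-1).$$
By Lemma~\ref{lem:ell} and Corollary~\ref{cor:integral}\,(1), this coset depends neither on $y$ nor on $w$, and we have $\lambda_m(uv)=\lambda_m(u)+\lambda_m(v)$.
\end{definition}

\subsection{Change of level}

\begin{proposition}\label{prop:compatible}
Let $u\in R^\times$. If $m\mid m'$, then restriction maps $\lambda_{m'}(u)$ onto $\lambda_m(u)$.
\end{proposition}

\begin{proof}
We may assume that $m'=pm$ for a prime $p$. Let $y$ and $Y$ be lifts of $u$ at levels $m$ and $pm$. Modulo $(q^m-1)^2$ we have $\langle u\rangle_{pm}=\langle u\rangle_m^p$ and $q^{pm}-1=p(q^m-1)$, so that
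\begin{equation}\label{eq:x}
Y=y^p\big(1+(q^m-1)x\big),\qquad x:=p\big(\ell(Y)-\ell(y)\big).
\end{equation}
Here $x\in\cC_{R,m}$ by \eqref{eq:divide}. As $\cC_{R,pm}\to\cC_{R,m}$ is surjective, the proposition amounts to
\begin{equation}\label{eq:goal}
x+\tbinom p2\,mw\in p\,\cC_{R,m}.
\end{equation}
Recall that $mw\in\cC_{R,m}$. There is thus nothing to prove if $p\mid\Delta$, and we assume that $p\nmid\Delta$.

Write $m=p^rn$ with $p\nmid n$, and $t:=q^n-1$. By Lemma~\ref{lem:untwist}, we can represent $\tau_p(y)$ and $\tau_p(Y)$ by polynomials $A,B\in R_p[q]$. If $p\mid e\mid pm$, then $B$ and $\varphi_p(A)(q^p)$ are both congruent to $\varphi_p^{v_p(e)}(u)^{pm/e}$ modulo $\Phi_e$. Hence there is $G\in R_p[q]$ such that
\begin{equation}\label{eq:G}
B-\varphi_p(A)(q^p)=G\cdot\frac{q^{pm}-1}{q^n-1}.
\end{equation}
Modulo $p$, this reads $B-A^p\equiv Gt^{p^{r+1}-1}$. Comparing with \eqref{eq:x} and cancelling the monic polynomial $q^m-1\equiv t^{p^r}$, we find
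$$\tau_p(x)\equiv A^{-p}\,G\,t^{(p-1)p^r-1}\pmod{(p,t^{p^r})}.$$
If $p$ is odd, the right hand side is zero, which proves \eqref{eq:goal}.

If $p=2$, we need to know $A^{-2}G$ modulo $(2,t)$, that is, modulo $(2,\Phi_e)$ for each $e\mid n$. As $\Phi_e$ divides $\Phi_e(q^2)$, reducing \eqref{eq:G} modulo $\Phi_e$ gives
$$2^{r+1}A^{-2}G=1-\big(\varphi_2(u)/u^2\big)^{m/e}.$$
Now $m/e$ is $2^r$ times an odd number, and $(1+2w)^2=1+4(w+w^2)$. So $A^{-2}G$ is congruent to $w$ if $r=0$, and to $w+w^2$ if $r\ge1$. Accordingly, $\tau_2(x)$ is congruent modulo $2$ to $w$, or to $(w+w^2)t^{2^r-1}$. By \eqref{eq:constant} the same holds for $\tau_2(mw)$, which proves \eqref{eq:goal}.
\end{proof}

\begin{definition}[Cyclotomic logarithm]\label{def:E}
Set $\cC_R:=\lim_m\cC_{R,m}$ and $\lambda(u):=\lim_m\lambda_m(u)$. The set $\lambda(u)$ is nonempty, as the transition maps are surjective and the index set has a cofinal chain. The group $E$ of pairs $(u,x)$ with $u\in R^\times$ and $x\in\lambda(u)$ is therefore an extension
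$$0\longrightarrow\cC_R\longrightarrow E\longrightarrow R^\times\longrightarrow0.$$
The \emph{cyclotomic logarithm} is the associated map $R^\times[-1]\to\cC_R$ in $\mathcal D(\Z)$.
\end{definition}

\section{Cyclosyntomic regulator}

In this section, we obtain the first Chern class by applying the differential $\partial$ to the cosets $\lambda(u)$ (Definition~\ref{def:chern}), and we compute it at $1-\zeta$ (Theorem~\ref{thm:main}).

\subsection{The cyclosyntomic complex}

Let $\cC^{(d)}_{R,m}:=\cH(P_m)[Q_m^{-1}]\subseteq K[q]/P_m$, which is zero unless $d\mid m$. If $d\nmid k$, then $[k]_q$ is invertible in this ring. Indeed, $[m]_q$ vanishes there, and the ideal $([k]_q,[m]_q)$ of $\Z[q]$ is generated by $[\gcd(k,m)]_q$, which divides $Q_m$. In particular, restriction maps $\cC^{(d)}_{R,m'}$ onto $\cC^{(d)}_{R,m}$ for $m\mid m'$.

\begin{definition}[Cyclosyntomic cohomology]\label{def:complex}
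Consider the $K$-linear map
$$\partial:K[q]/(q^m-1)\longrightarrow K[q]/P_m,\qquad x\longmapsto(q-1)\big(x(q)-x(q^d)\big).$$
It kills the constants, commutes with restriction, and sends $\cC_{R,m}$ to $\cC^{(d)}_{R,m}$ by Corollary~\ref{cor:integral}\,(2). The \emph{$m$-truncated complex} is $[\partial:\cC_{R,m}\to\cC^{(d)}_{R,m}]$, in degrees zero and one. Its limit over $m$ is
$$R\Gamma_{\CycSyn}(R,\Z(1)^{(d)}):=\Big[\cC_R\xrightarrow{\ \partial\ }\cC_R^{(d)}\Big].$$
\end{definition}

\begin{remark}[Twists]\label{rem:twists}
This is the complex of \cite[Definition~4.7]{BG26}, written in bases. At level $m$, its two terms are presented there as the free modules $(q^m-1)\cdot\cC_{R,m}$ and $[m]_q\cdot\cC^{(d)}_{R,m}$, and the transition maps preserve these generators.\footnote{For the second term we use the generator $[m]_q$, in terms of which $s_d$ and the polylogarithm class are defined in \cite[Construction~4.12 and Definition~4.21]{BG26}. The ring $\cC^{(d)}_{R,m}$ is introduced there by inverting $Q_m$ in the quotient of $\qW_m(R)$ by the ideals $P_e\operatorname{im}(V_{m/e})$, $e\mid m$. This quotient is $\cH(P_m)$. Indeed, $F_{m/e}$ is surjective and $V_{m/e}F_{m/e}=[m/e]_{q^e}$, while $P_m$ divides $P_e[m/e]_{q^e}$, with equality for $e=m$.} The differential sends $(q^m-1)x$ to $(q^m-1)(x(q)-x(q^d))$, which is $[m]_q\,\partial x$.
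\end{remark}

\subsection{The first Chern class}

\begin{proposition}\label{prop:cocycle}
For every $u\in R^\times$ and every $x\in\lambda_m(u)$, the element $\partial x$ lies in $\cC^{(d)}_{R,m}$.
\end{proposition}

\begin{proof}
We may assume that $d\mid m$. Let $Y$ and $y$ be lifts of $u$ at levels $2m$ and $2m/d$. Doubling the levels removes the term in $w$: by Proposition~\ref{prop:compatible} and Corollary~\ref{cor:integral}\,(1), we have $x-\ell(Y)\in\cC_{R,m}$ at level $m$, and $x-\ell(y)\in\cC_{R,m/d}$ at level $m/d$. By Corollary~\ref{cor:integral}\,(2), it is then enough to show that
$$z:=(q-1)\big(\ell(Y)-\ell(y)(q^d)\big)\in K[q]/P_{2m}$$
lies in $\cC^{(d)}_{R,2m}$. Modulo $P_{2m}^2$ we have $\langle u\rangle_{2m}=\langle u\rangle_{2m/d}(q^d)$, so \eqref{eq:ell} gives
$$Y/y(q^d)=1+P_{2m}Q_{2m}z.$$
The left hand side lies in $\cH(P_{2m}^2)$, again by Corollary~\ref{cor:integral}\,(2). Hence $Q_{2m}z\in\cH(P_{2m})$ by \eqref{eq:divide}.
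\end{proof}

\begin{definition}[Cyclosyntomic first Chern class]\label{def:chern}
The map $c_1^{\CycSyn}$ in $\mathcal D(\Z)$ is given by the morphisms of complexes
$$R^\times[-1]\xleftarrow{\ \sim\ }\big[\cC_R\to E\big]\longrightarrow\big[\cC_R\xrightarrow{\ \partial\ }\cC_R^{(d)}\big],$$
where the second one is the identity in degree zero and $(u,x)\mapsto\partial x$ in degree one. Thus $c_1^{\CycSyn}(u)$ is the class of $\partial x$, for any $x\in\lambda(u)$.
\end{definition}

To compare with \cite{BG26}, let us recall the definitions made there. Let $E_m$ be the group of pairs $(u,y)$, where $y$ is a lift of $u\in R^\times$ at level $m$. The truncated Chern class is built as in Definition~\ref{def:chern}, from the extension $E_m$ and from the map
$$s_d:E_m\longrightarrow[m]_q\cdot\cC^{(d)}_{R,m}\subseteq K[q]/P_m^2,\qquad(u,y)\longmapsto\frac1d\log\Big(\frac{\tilde\Pi_d(y)}{\Frob_d^{\Hab}(y)}\Big)$$
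of \cite[Construction~4.12]{BG26}. Here $\log(t)$ means $t-1$, and $\Frob_d^{\Hab}(y)=y(q^d)$. The lifted norm $\tilde\Pi_k(y)$ is given by a formula in coordinates, which is $y_e^k$ for $e\mid m$; the other coordinates do not enter $s_d$. The limit is taken along the maps $E_{m'}\to E_m$ which send $Y$ to the lift $y$ with $\tilde\Pi_{m'/m}(y)\equiv Y$ modulo $(q^m-1)(q^{m'}-1)$ \cite[Proposition~3.20 and Remark~4.15]{BG26}. We write $c_1^{\mathrm{BG}}$ for this limit, when these maps exist.

\begin{proposition}[Comparison]\label{prop:comparison}
Let $y$ be a lift of $u\in R^\times$ at a level $m$ prime to $N$.
\begin{enumerate}
\item We have $s_d(y)=[m]_q\,\partial\ell(y)$. This cocycle represents the image of $c_1^{\CycSyn}(u)$ in the $m$-truncated complex.
\item The map $c_1^{\mathrm{BG}}$ is obtained from Definition~\ref{def:chern} by omitting the term $mw/2$ from $\lambda_m(u)$. In particular, $c_1^{\mathrm{BG}}=c_1^{\CycSyn}$ if $\Delta$ is even.
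\end{enumerate}
\end{proposition}

\begin{proof}
Modulo $P_m^2$ we have $\langle u\rangle_m(q^d)=\langle u\rangle_m^d$ and $q^{dm}-1=d(q^m-1)$. So \eqref{eq:ell} gives
$$y^d/y(q^d)=1+d\,(q^m-1)\big(\ell(y)-\ell(y)(q^d)\big)=1+d\,[m]_q\,\partial\ell(y).$$
As $\partial$ kills the constant $mw/2$, this proves (1). For (2), identify $E_m$ with the group of pairs $(u,\ell(y))$ by Lemma~\ref{lem:ell}. The relation $y^{m'/m}\equiv Y$ modulo $(q^m-1)^2$ says, by \eqref{eq:ell}, that $\ell(Y)$ restricts to $\ell(y)$. The transition maps thus become the restrictions, and $s_d$ becomes $\partial$ by (1).
\end{proof}

\subsection{The first $q$-polylogarithm}

In this subsection, we fix a root of unity $\zeta\in R\setminus\{\pm1\}$, of order $g$. The odd prime factors of $g$ ramify in $K$, and so does $2$ if $4\mid g$. Hence $g$ is invertible in $R$, unless $\Delta$ is odd and $g$ is even. In that last case $\zeta$ has no square root in $K$, and we must take $N$ even for the element $[\zeta]$ below to exist. Every integer prime to $N$ is then prime to $g$.

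The element $1-\zeta$ is a unit of $R$. Indeed, it is a unit of $\mathcal O_K$ if $g$ is not a prime power, and otherwise it divides a ramified prime. The same applies to every root of unity of order $g$.

\begin{definition}[{First $q$-polylogarithm class, \cite[Definition~4.21]{BG26}}]
For $e$ prime to $N$, let $\zeta^{1/e}$ be the $e^{th}$ root of $\zeta$ which is a power of $\zeta$. For $m$ prime to $N$, the family $[\zeta]:=(\zeta^{1/e})_{e\mid m}$ lies in $\cH_{R,m}$, since $\varphi_p(\zeta)=\zeta^p$ for $p\nmid N$. The element $1-[\zeta]^m$ is a unit, as all its coordinates are, and one sets
$$\Li_1^{(d)}([\zeta])_q:=\frac1{1-[\zeta]^m}\sum_{0<k<m,\ d\nmid k}\frac{[\zeta]^k}{[k]_q}\in\cC^{(d)}_{R,m}.$$
\end{definition}

In the $e^{th}$ coordinate, where $d\mid e\mid m$, both $[k]_q$ and the condition $d\nmid k$ depend only on $k$ modulo $e$. Summing over each residue class, we see that this coordinate is
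\begin{equation}\label{eq:Li}
\big(\Li_1^{(d)}([\zeta])_q\big)_e=\frac1{1-\zeta}\sum_{0<k<e,\ d\nmid k}\frac{\zeta^{k/e}}{[k]_q}.
\end{equation}
It does not depend on $m$, so that $\Li_1^{(d)}([\zeta])_q$ is an element of $\cC_R^{(d)}$.

\begin{theorem}\label{thm:main}
The equality
$$c_1^{\CycSyn}(1-\zeta)=-\Li_1^{(d)}([\zeta])_q$$
holds in the cohomology of the $m$-truncated complex for every $m$ prime to $N$. If the order of $\zeta$ is invertible in $R$, then it holds in $\mathrm H^1_{\CycSyn}(R,\Z(1)^{(d)})$. In the remaining case, it holds in this group after multiplication by $2$.
\end{theorem}

\begin{proof}
Set $a:=\zeta/(1-\zeta)\in R$. Define $L\in\lim_mK[q]/(q^m-1)$ and $y_m\in\cH((q^m-1)^2)$ by
$$L_e:=\frac1{1-\zeta}\sum_{0<k<e}\frac{\zeta^{k/e}}{q^k-1},\qquad y_m:=\prod_{0\le j<m}\big(1-q^j[\zeta]\big).$$
If $d\mid e$, then $L_{e/d}(q^d)$ consists exactly of the terms of $L_e$ with $d\mid k$. By \eqref{eq:Li}, this means that
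\begin{equation}\label{eq:dL}
\partial L=\Li_1^{(d)}([\zeta])_q.
\end{equation}

Now let $e\mid m$, and work in $K[q]/\Phi_e$, where $q$ is a primitive $e^{th}$ root of unity. There we have $\prod_{0\le j<m}(1-q^j\zeta^{1/e})=(1-\zeta)^{m/e}$, so $y_m$ is a lift of $1-\zeta$. We apply Lemma~\ref{lem:ell}, and the identity $X/(1-X)=(X+\dots+X^e)/(1-X^e)$ for $X=q^j\zeta^{1/e}$, to get
$$\ell(y_m)_e=-\frac1m\sum_{0\le j<m}\frac{j\,q^j\zeta^{1/e}}{1-q^j\zeta^{1/e}}=-\frac1{1-\zeta}\sum_{k=1}^e\zeta^{k/e}\cdot\frac1m\sum_{0\le j<m}j\,q^{jk}.$$
The inner average is $(m-1)/2$ for $k=e$. For $0<k<e$ it is $1/(q^k-1)$, because
$$(q^k-1)\sum_{0\le j<m}j\,q^{jk}=m-\sum_{0\le j<m}q^{jk}=m.$$
We have thus shown that
\begin{equation}\label{eq:key}
\ell(y_m)+\frac{ma}2=\frac a2-L\quad\text{in }K[q]/(q^m-1).
\end{equation}
As $\partial$ kills the constants, \eqref{eq:dL} and \eqref{eq:key} give $\partial\ell(y_m)=-\Li_1^{(d)}([\zeta])_q$. This is the first claim.

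If $g$ is invertible in $R$, then $a$ represents $w(1-\zeta)$. This is vacuous if $\Delta$ is even. Otherwise $g$ is odd, and $\varphi_2(1-\zeta)=1-\zeta^2=(1-\zeta)^2(1+2a)$. So \eqref{eq:key} says that $a/2-L\in\lambda(1-\zeta)$, and the second claim follows from \eqref{eq:dL}. In all cases, twice \eqref{eq:key} and Corollary~\ref{cor:integral}\,(1) give $a-2L\in\lambda((1-\zeta)^2)$, whence the last claim.
\end{proof}

\subsection{The prime $2$}\label{sec:two}

In this subsection, which is not needed for the proofs above, we show that neither the term $mw/2$ nor the hypothesis on the order of $\zeta$ can be dropped when $\Delta$ is odd.

\begin{remark}[Even levels]
Assume that $\Delta$ is odd. The formula of \cite[Proposition~3.17]{BG26} for $\tilde\Pi_2$ sends the lift $-1$ at level one to the element of $K[q]/(q-1)^2(q+1)$ with coordinates $1$ and $-1$. By Lemma~\ref{lem:untwist}, this element does not lie in $\cH((q-1)^2(q+1))$, since a polynomial in $1+(q-1)^2R_2[q]$ is congruent to $1$ modulo $4$ at $q=-1$. That proposition therefore fails in this case, and $c_1^{\mathrm{BG}}$ is not defined when $N$ is odd. Compare the restriction to odd primes in \cite[Section~2.3]{Mao24}.
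\end{remark}

When $N$ is even, only odd levels occur. For any $c\in R$, the cosets $mc/2+\cC_{R,m}$ are then compatible, by Corollary~\ref{cor:integral}\,(1). Together with Proposition~\ref{prop:compatible}, this shows that $c_1^{\mathrm{BG}}$ is defined.

\begin{proposition}
Let $\eta$ be a primitive cube root of unity, and take $K=\Q(\eta)$, $N=6$ and $d=5$. Then $c_1^{\mathrm{BG}}(1-\eta)\neq-\Li_1^{(5)}([\eta])_q$ in $\mathrm H^1:=\mathrm H^1_{\CycSyn}(R,\Z(1)^{(5)})$. Moreover, no homomorphism $R^\times\to\mathrm H^1$ sends $1-\zeta$ to $-\Li_1^{(5)}([\zeta])_q$ for all $\zeta\in\{\eta,\eta^2,-\eta\}$.
\end{proposition}

\begin{proof}
For $c\in R$, choose $b\in\lim_m(mc/2+\cC_{R,m})$, and let $\varepsilon(c)\in\mathrm H^1$ be the class of $\partial b$. This defines a homomorphism $\varepsilon:R/2R\to\mathrm H^1$, where $R/2R=\mathbb F_4$.

We claim that its kernel is contained in $\mathbb F_2$. If $\varepsilon(c)=0$, we can change $b$ by an element of $\cC_R$ so that $\partial b=0$. Then $b_{5^i}=b_1$ for all $i$, so the constant $2b_1$ lies in $\cC_{R,5^r}$ for every $r\ge1$. The coefficient of $q$ in \eqref{eq:constant} shows that $2b_1-\varphi_5(2b_1)\in5^rR_5$ for every $r$. As $\varphi_5$ is the nontrivial automorphism of $K$, we get $2b_1\in R\cap\Q=\Z[\frac13]$. Since $2b_1\in c+2R$, the claim follows.

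Write $a(\zeta):=\zeta/(1-\zeta)$. By Proposition~\ref{prop:comparison}\,(2), \eqref{eq:dL} and \eqref{eq:key}, we have
$$c_1^{\mathrm{BG}}(1-\zeta)+\Li_1^{(5)}([\zeta])_q=\varepsilon(a(\zeta)).$$
Modulo $2$ we have $a(\eta)\equiv\eta^2$ and $a(\eta^2)\equiv\eta$, and neither lies in $\mathbb F_2$. This gives the first statement. Finally, $(1-\eta)(1+\eta)=1-\eta^2$ and $a(\eta)+a(-\eta)=2a(\eta^2)$, so that
$$\Li_1^{(5)}([\eta])_q+\Li_1^{(5)}([-\eta])_q-\Li_1^{(5)}([\eta^2])_q=\varepsilon(a(\eta^2))\neq0.$$
A homomorphism as in the second statement would force the left hand side to vanish.
\end{proof}

{\footnotesize
\begin{thebibliography}{GSWZ24}

\bibitem[BG26]{BG26} T.~Bouis and Q.~Gazda. The cyclosyntomic regulator of a number field. arXiv:2602.21894, 2026.

\bibitem[Col82]{Col82} R.~F.~Coleman. Dilogarithms, regulators and $p$-adic $L$-functions. \emph{Invent. Math.}, 69:171--208, 1982.

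\bibitem[Gro90]{Gro90} M.~Gros. R\'egulateurs syntomiques et valeurs de fonctions $L$ $p$-adiques~I. With an appendix by M.~Kurihara. \emph{Invent. Math.}, 99:293--320, 1990.

\bibitem[GSWZ24]{GSWZ24} S.~Garoufalidis, P.~Scholze, C.~Wheeler, and D.~Zagier. The Habiro ring of a number field. arXiv:2412.04241, 2024.

\bibitem[Kat91]{Kat91} K.~Kato. The explicit reciprocity law and the cohomology of Fontaine--Messing. \emph{Bull. Soc. Math. France}, 119:397--441, 1991.

\bibitem[Mao24]{Mao24} Z.~Mao. Prismatic logarithm and prismatic Hochschild homology via norm. arXiv:2409.04400, 2024.

\bibitem[Sul20]{Sul20} Y.~J.~F.~Sulyma. A slice refinement of B\"okstedt periodicity. arXiv:2007.13817, 2020.

\bibitem[Sul23]{Sul23} Y.~J.~F.~Sulyma. Prisms and Tambara functors I: Twisted powers, transversality, and the perfect sandwich. arXiv:2309.03181, 2023.

\bibitem[Wag24]{Wag24} F.~Wagner. $q$-Witt vectors and $q$-Hodge complexes. arXiv:2410.23078, 2024.

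\bibitem[Wag25]{Wag25} F.~Wagner. $q$-Hodge complexes over the Habiro ring. arXiv:2510.04782, 2025.

\end{thebibliography}
}

\end{document}
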